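\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\defn}[1]{\emph{\color{blue!70!black}#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{op}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Eb}{\mathbf E}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Vol}{Vol}

\title{Deterministic approximate counting of linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
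For every fixed $\ve>0$, we give a deterministic polynomial time algorithm
which approximates the number $e(P)$ of linear extensions of an arbitrary
$n$-element poset within a factor $(1+\ve)^n$. This improves the factor
$\exp(n)$ given by the \emph{Kahn--Kim inequality}. We then obtain a
deterministic polynomial time approximation scheme for the
\emph{information-theoretic bound} $\log e(P)$, improving the factor~$2$ of
Cardinal, Fiorini, Joret, Jungers and Munro. The proofs combine direct
injections with convex optimization over triangular subdivisions of boxes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
When a number is hard to compute, a pair of inequalities can serve as an
algorithm: evaluate both bounds, and the answer lies between them.
The quality of the algorithm is then decided by how much the two
inequalities lose.

It helps if the inequalities come from \defn{injections}. An injection
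shows where the loss occurs, and it often belongs to a whole family of
similar maps. One can then search this family for the map which loses the
least on a given input.

We carry out this plan for the number of linear extensions of a finite
poset. Computing this number is $\#\mathsf{P}$-complete~\cite{BW}. Randomized
algorithms approximate it to any relative accuracy~\cite{DFK}, see also
\cite{BD,BGHP,Wang}. Our subject is the following question:
\emph{can the logarithm of this number be approximated to any fixed accuracy
in deterministic polynomial time?} We show that it can, whether the error is
measured per element or relative to the answer.

\subsection{Beyond the Kahn--Kim inequality}
Let $P=(X,\prec)$ be a poset on $n$ elements. Write $\Ec(P)$ for the set
of its \defn{linear extensions}, that is, of order preserving bijections
$X\to[n]$, and put $e(P):=|\Ec(P)|$. Define
\begin{equation}\label{eq:KK-def}
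\Gamma(P):=\max\Big\{\prod_{x\in X}r_x \ : \ r\in\rr_{\ge0}^X,\ \
\sum_{x\in C}r_x\le n \text{ for all chains } C\Big\}.
\end{equation}
The number $\frac1n\log\Gamma(P)$ is the graph entropy of the incomparability
graph of~$P$, and can be found by convex programming.

\begin{thm}[{Kahn and Kim~\cite{KK}}]\label{t:KK}
For every poset $P$ on $n$ elements, we have:
\begin{equation}\label{eq:KK}
\frac{n!}{n^n}\,\Gamma(P)\ \le\ e(P)\ \le\ \Gamma(P).
\end{equation}
\end{thm}

The two sides differ by a factor $\exp(n-o(n))$. Both are attained, the
first by antichains and the second by chains. To our knowledge, no
deterministic polynomial time algorithm has improved the base of this
exponential for general posets, cf.~\cite[\S3.6]{CP}. Our first result
brings the base arbitrarily close to~$1$.

\begin{thm}\label{t:add}
There is a deterministic algorithm which, given a poset $P$ on $n$ elements
and $0<\ve<1$, computes a rational number $A$ such that
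\begin{equation}\label{eq:add}
A\ \le\ e(P)\ \le\ \exp(\ve n)\,A.
\end{equation}
It runs in time $C(\ve)\,n^{O(1)}$, where
$C(\ve)\le\exp\exp\big((2/\ve)^{O(1)}\big)$ and the exponent of $n$ is an
absolute constant.
\end{thm}

Let us emphasize that nothing is assumed about the width, the height or the
degrees of~$P$.

\subsection{The information-theoretic bound}
Up to a constant factor, $\log e(P)$ is the number of comparisons needed to
sort $X$ when the relations of $P$ are known~\cite{KS}. Kahn and Kim showed
that $\log\Gamma(P)$ approximates it within a constant factor. The optimal
constant was found later.

\begin{thm}[{Cardinal, Fiorini, Joret, Jungers and Munro~\cite{CFJJM}}]\label{t:CFJJM}
For every finite poset $P$, we have:
\[
\log e(P)\ \le\ \log\Gamma(P)\ \le\ 2\log e(P).
\]
\end{thm}

The factor~$2$ is attained by linear sums of two-element antichains, and we
know of no better deterministic guarantee in the literature.
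Theorem~\ref{t:add} does not immediately improve it, since $\log e(P)$ can
be much smaller than~$n$. With one more injection we obtain an approximation
scheme for all posets.

\begin{thm}\label{t:mult}
There is a deterministic algorithm which, given a poset $P$ on $n$ elements
and $0<\ve<1$, computes a rational number $A$ such that
\[
e(P)^{1-\ve}\ \le\ A\ \le\ e(P).
\]
It runs in time $C'(\ve)\,n^{O(1)}$, where $C'$ is a computable function and
the exponent of $n$ is an absolute constant.
\end{thm}

\subsection{Complexity implications}
Since the exponent of $n$ does not depend on~$\ve$, we can let $\ve$ tend
to zero.

\begin{cor}\label{c:subexp}
The number $e(P)$ can be approximated in deterministic polynomial time within
a factor $\exp\big(O(n/(\log\log n)^{1/14})\big)$.
\end{cor}

A factor $\exp(n^{1-\delta})$ would already give a deterministic
\emph{fully} polynomial approximation scheme for $e(P)$ itself. We do not
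obtain such a scheme, see~\S\ref{ss:FPTAS}.

The \defn{order polynomial} $\Omega(P,t)$ counts weakly order preserving maps
$X\to[t]$. Our algorithm applies to it once $t$ is large compared to the
height.

\begin{cor}\label{c:OP}
Let $P$ have height $h$, and let $t\ge h/\ve$ be an integer. Then a number $A$
with $A\le\Omega(P,t)\le\exp(2\ve n)A$ can be computed deterministically in
time $C(\ve)(n\log t)^{O(1)}$.
\end{cor}

\subsection{The injections}
In the paper of Chan, Pak and Panova~\cite{CPP},
poset inequalities are made \emph{effective} by explicit injections. Our
constructions resemble two of the maps found there.

The first is \defn{division with remainder}. It is used in
\cite[\S4.6]{CPP} to prove that $\Omega(P,kt)\le k^n\,\Omega(P,t)$. We divide
at a different scale for every element, so that there are few possible
quotients. This reduces the problem to a small box.

The second is the \defn{unitriangular injection} in Reiner's proof of the
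Bj\"orner--Wachs inequality \cite[\S5.1]{CPP}, which builds order preserving
maps from independent parameters. We use nonlinear triangular maps. They
form a convex set, the best of them loses almost nothing, and an almost
optimal one can be found in which each coordinate depends on a bounded number
of parameters. Our ingredients are credited in~\S\ref{ss:sources}.

\subsection{Structure of the paper}
After fixing notation in Section~\ref{s:not}, we collect the properties of
the Kahn--Kim weights in Section~\ref{s:weights}. In Section~\ref{s:cover} we
cover the order polytope by boxes in which few relations matter.
Section~\ref{s:sub} expresses its volume, up to a small error, as the value of
a concave program of exponential size. We solve this program in
Section~\ref{s:alg}, proving Theorem~\ref{t:add} and both corollaries.
Theorem~\ref{t:mult} is proved in Section~\ref{s:few}. Section~\ref{s:fin}
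contains final remarks and open problems.

\section{Basic definitions and notation}\label{s:not}

We write $\nn=\{0,1,\ldots\}$, $[n]=\{1,\ldots,n\}$ and $c_+=\max\{c,0\}$.
All logarithms are natural. For $S\subseteq X$, we denote by $P|_S$ and $P-S$
the subposets induced on $S$ and on $X\sm S$. The \defn{height} of $P$ is the
largest size of a chain. Let $\cR$ be the set of \defn{relations}, i.e.\ of
pairs $p=(x,y)$ with $x\prec y$. We write $p\ni w$ when $w\in\{x,y\}$.

Throughout, $N:=n+1$. We use the dilated \defn{order polytope}
\[
\cO(P):=\big\{t\in[0,N]^X \ : \ t_x\le t_y \text{ for all } x\prec y\big\}.
\]
The polytope $\cO(P-S)$ is defined with the same~$N$. Sorting the coordinates
splits $\cO(P)$ into $e(P)$ congruent simplices~\cite{Sta}, so that
\begin{equation}\label{eq:V}
V:=\Vol\cO(P)=e(P)\,\frac{N^n}{n!}\,.
\end{equation}
The one-point space $\rr^{\varnothing}$ has volume~$1$. The \defn{gaps} of a
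point $t\in\cO(P)$ are
\[
\gamma_x(t):=t_x-\max\big(\{0\}\cup\{t_w: w\prec x\}\big).
\]
These are the coordinates of Stanley's transfer map~\cite{Sta}.

We use the following standard consequence of the ellipsoid
method~\cite{GLS}. Suppose a nonempty bounded polytope is given by rational
inequalities. Consider a linear function plus a positive combination of
logarithms of linear functions, with rational coefficients, where the
inequalities bound the arguments of the logarithms below by a positive
rational. Then a rational point of the polytope which maximizes this function
up to an additive error $\delta$ can be found deterministically, in time
polynomial in the input length and $\log(1/\delta)$.

\section{Kahn--Kim weights}\label{s:weights}

\subsection{Weights and centers}
We start with a rational version of the optimizer in~\eqref{eq:KK-def}. The
facts in this subsection go back to~\cite{KK,CFJJM}, and we include the
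short proofs.

\begin{lemma}\label{l:weights}
One can compute in polynomial time rational numbers $r_x\ge1$, $x\in X$,
such that
\begin{align}
&\sum_{x\in I}\frac1{r_x}\le1 \quad\text{for every antichain } I,\label{eq:W1}\\
&\sum_{x\in C}r_x\le N \quad\text{for every chain } C,\label{eq:W2}\\
&\Lambda:=\sum_{x\in X}\log r_x\ \le\ 2\log e(P)+1.\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
Let $r^*$ attain the maximum in~\eqref{eq:KK-def}. For an antichain $I$, the
vector $n\mathbf 1_I$ is feasible. The derivative of $\sum_x\log r_x$ at $r^*$
in the direction $n\mathbf 1_I-r^*$ equals $\sum_{x\in I}n/r^*_x-n$, and is
nonpositive. Thus $r^*$ satisfies~\eqref{eq:W1}. In particular,
$1\le r^*_x\le n$.

The feasible vectors with all coordinates at least $1$ form the projection of
the polytope of pairs $(r,s)$ with $1\le r_x\le s_x\le n$ for all $x$, and
$s_x+r_y\le s_y$ for all $x\prec y$. By strong concavity of the logarithm on
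$[1,n]$, every such vector $r'$ satisfies
\[
\sum_x\log r^*_x-\sum_x\log r'_x\ \ge\ \frac{\|r'-r^*\|_2^2}{2n^2}\,.
\]
Solving the program with error $1/(8n^4)$ therefore gives
$|r'_x-r^*_x|\le\frac1{2n}$ for all~$x$. Put $r_x:=r'_x+\frac1{2n}$. Then
$r^*_x\le r_x\le(1+\frac1n)r^*_x$, which gives \eqref{eq:W1}
and~\eqref{eq:W2}. Together with Theorem~\ref{t:CFJJM}, it also
gives~\eqref{eq:W3}.
\end{proof}

We fix these weights from now on, and write $r_p:=r_x+r_y$ for
$p=(x,y)\in\cR$. Let $z_x+r_x/2$ be the largest weight of a chain with top
element~$x$. This defines the \defn{centers} $z_x$, which satisfy
\begin{equation}\label{eq:z}
\frac{r_x}2\le z_x\le N-\frac{r_x}2\,,\qquad
z_y-z_x\ge\frac{r_p}2\quad\text{for all } p=(x,y)\in\cR.
\end{equation}
Hence $\cO(P)$ contains the \defn{central box}
$B_0:=\prod_x[z_x-r_x/2,\,z_x+r_x/2]$.

\begin{lemma}\label{l:gap}
For every $t\in\cO(P)$, we have \ $\sum_x\gamma_x(t)/r_x\le\max_x t_x$.
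\end{lemma}

\begin{proof}
If $x\prec y$, then $t_x\le t_y-\gamma_y(t)$. Thus for every
$0<c\le\max_x t_x$, the set $\{x: t_x-\gamma_x(t)<c\le t_x\}$ is an antichain.
Apply \eqref{eq:W1} to it and integrate over~$c$.
\end{proof}

\subsection{Restoring deleted elements}
The next lemma says that deleted elements can be put back at a small cost.
For $T\subseteq X$, denote by $\cO_T(P)\subseteq\rr^{X\sm T}$ the slice of
$\cO(P)$ on which $t_x=z_x$ for all $x\in T$. For $S$ disjoint from $T$,
define $\cO_T(P-S)$ in the same way, with the same centers.

\begin{lemma}\label{l:restore}
Let $X=S\sqcup T\sqcup Y$ and $0<\delta<1$. Then:
\[
\Vol\cO_T(P)\ \ge\ (1-\delta)^{|Y|}\,\delta^{|S|}\,
\Vol\cO_T(P-S)\prod_{x\in S}r_x\,.
\]
\end{lemma}

\begin{proof}
Every $t\in\cO_T(P-S)$ extends to a point $\bar t\in\cO_T(P)$, by setting
$\bar t_x:=\max(\{0\}\cup\{t_w: w\preccurlyeq x,\ w\notin S\})$. By convexity,
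$\cO_T(P)$ contains $(1-\delta)\bar t+\delta q$ for every $q\in B_0$ which
agrees with $z$ outside of~$S$. Therefore, the fiber of $\cO_T(P)$ over the
point $(1-\delta)t|_Y+\delta z|_Y$ contains a box with sides $\delta r_x$,
$x\in S$. These points of $\rr^Y$ form a set of volume
$(1-\delta)^{|Y|}\Vol\cO_T(P-S)$, and Fubini's theorem gives the result.
\end{proof}

\section{Covering the order polytope by injection}\label{s:cover}

\subsection{Division with remainder}
By a \defn{box} we mean a product $\prod_x[a_x,b_x]\subset\rr^X$.

\begin{lemma}\label{l:round}
For every integer $K\ge2$, the polytope $\cO(P)$ is covered by at most
$K^{N/K}(1-1/K)^{-n}$ boxes with sides $Kr_x$, $x\in X$.
\end{lemma}

\begin{proof}
Let $t\in\cO(P)$. Going through $X$ in the order of a fixed linear extension,
define
\[
m_x:=\max\big(\{0\}\cup\{\hat t_w: w\prec x\}\big),\qquad
k_x:=\Big\lfloor\frac{t_x-m_x}{Kr_x}\Big\rfloor,\qquad
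\hat t_x:=m_x+Kr_xk_x\,.
\]
By induction we have $m_x\le t_x$. Hence $k_x\in\nn$ and
$\hat t_x\le t_x<\hat t_x+Kr_x$. The quotient $k=(k_x)$ determines $\hat t$,
so the map $t\mapsto(k,\,t-\hat t)$ is an injection, and all points with the
same quotient lie in one box with sides $Kr_x$.

Now observe that $\hat t\in\cO(P)$ and $\gamma_x(\hat t)=Kr_xk_x$. By
Lemma~\ref{l:gap}, we have $\sum_xk_x\le N/K$. The number of such quotients is
at most
\[
\sum_{k\in\nn^X}K^{N/K-\sum_xk_x}=K^{N/K}(1-1/K)^{-n}.\qedhere
\]
\end{proof}

Taking $K=2$ gives $V\le8^n\prod_xr_x$. We record this as
\begin{equation}\label{eq:crude}
\log V\le\Lambda+3n.
\end{equation}

\subsection{Sparse boxes}
Until the end of Section~\ref{s:alg}, fix an integer $K\ge8$ and put
\[
\kappa:=\frac{\log K}{K}\,,\qquad\text{so that}\qquad
\frac2K\le\kappa\le\frac13\,.
\]
A relation $p=(x,y)$ is \defn{wide} in the box $\prod_w[a_w,b_w]$ if
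$b_x-a_y>r_p/K$. The other relations nearly hold at all points of the box.

\begin{lemma}\label{l:sparse}
There is a box $B\subseteq[0,N]^X$ with sides at most $Kr_x$, such that every
element belongs to fewer than $2K^3$ wide relations, and
\[
\Vol\big(B\cap\cO(P)\big)\ \ge\ V\exp(-7\kappa n).
\]
\end{lemma}

\begin{proof}
Let $t\in\cO(P)$. Start with the box assigned to $t$ in Lemma~\ref{l:round},
intersected with $[0,N]^X$. We shrink it by the following two moves, as long
as one of them applies, and record one bit per move. All choices are made by a
fixed rule which depends only on the current box.

\smallskip\noindent
(1) Choose $y$ and $K^3$ wide relations of the form $(x,y)$. If
$t_y>a_y+r_y/K$, record $0$ and increase $a_y$ by $r_y/K$. Otherwise, record
$1$ and decrease $b_x$ by $r_x/K$ for each of the chosen~$x$.

\smallskip\noindent
(2) Choose $x$ and $K^3$ wide relations of the form $(x,y)$. If
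$t_x<b_x-r_x/K$, record $0$ and decrease $b_x$ by $r_x/K$. Otherwise, record
$1$ and increase $a_y$ by $r_y/K$ for each of the chosen~$y$.

\smallskip
The point $t$ stays in the box. This is clear when $0$ is recorded. When move
(1) records $1$, we have $t_x\le t_y\le a_y+r_y/K<b_x-r_x/K$, and move (2) is
symmetric.

The sum $\sum_x(b_x-a_x)/r_x$ is initially at most $Kn$ and stays nonnegative.
It drops by $1/K$ for every recorded $0$, and by $K^2$ for every
recorded~$1$. Thus the process stops, and the record has length at most $K^2n$
and contains at most $n/K$ ones. Pad it with zeros to length $K^2n$. The
number of such words is at most
\[
\sum_{i\le n/K}\binom{K^2n}{i}\ \le\ K^{3n/K}\big(1+K^{-3}\big)^{K^2n}
\ \le\ \exp\Big((3\log K+1)\frac nK\Big).
\]
The initial box and the padded record determine the final box, since the
process can be replayed from them. By Lemma~\ref{l:round}, there are at most
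$\exp((2\log K+2)n/K)$ initial boxes. Therefore, $\cO(P)$ is covered by at
most $\exp(7\kappa n)$ final boxes. Neither move applies to a final box, so we
can take $B$ to be the one which contains the most volume of~$\cO(P)$.
\end{proof}

\subsection{Frames}
Lemma~\ref{l:sparse} does not tell us how to find~$B$. We will search for it
in a larger family, which has the advantage of being convex. A \defn{frame}
consists of real numbers $a_x,b_x$ for $x\in X$, and $o_p$ for $p\in\cR$, such
that
\begin{equation}\label{eq:frame}
\begin{aligned}
&0\le a_x\le b_x\le N,\quad b_x-a_x\le Kr_x &&\text{for all } x\in X,\\
&0\le o_p\le K,\quad b_x-a_y\le r_p\,o_p &&\text{for all } p=(x,y)\in\cR,\\
&\textstyle\sum_{p\ni x}(o_p-1/K)_+\le2K^4 &&\text{for all } x\in X.
\end{aligned}
\end{equation}
A relation $p$ is \defn{active} if $o_p>2/K$. By the last condition, every
element belongs to at most $2K^5$ active relations. In total, there are at
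most $K^5n$ of them.

\begin{ex}\label{e:frames}
The central box $B_0$ with all $o_p=0$ is a frame, by~\eqref{eq:z}. The box $B$
of Lemma~\ref{l:sparse} with $o_p:=(b_x-a_y)_+/r_p$ is also a frame. Indeed,
it contains a point $t\in\cO(P)$, so
$b_x-a_y\le(b_x-t_x)+(t_y-a_y)\le Kr_p$. Only wide relations contribute to the
sum in~\eqref{eq:frame}, and each contributes at most~$K$.
\end{ex}

\section{Bounding the volume by triangular subdivisions}\label{s:sub}

\subsection{The concave program}
Identify $X$ with $[n]$ in an arbitrary way, and let $M:=K^3$. For
$\xi\in[M]^n$, write $\xi_{<x}:=(\xi_1,\ldots,\xi_{x-1})$. The symbol $\Eb$
denotes the average over all $\xi\in[M]^n$.

A (triangular) \defn{subdivision} $\theta$ consists of a frame together with
real numbers
\[
a_x=\theta_x(\xi_{<x},0)\le\theta_x(\xi_{<x},1)\le\ldots\le
\theta_x(\xi_{<x},M)=b_x\,,
\]
for all $x\in X$ and $\xi_{<x}\in[M]^{x-1}$. Its \defn{cells} are the boxes
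\[
Q(\xi):=\prod_{x\in X}\big[\ell_x(\xi),u_x(\xi)\big],
\]
where $\ell_x(\xi):=\theta_x(\xi_{<x},\xi_x-1)$ and
$u_x(\xi):=\theta_x(\xi_{<x},\xi_x)$. In words, we cut the box into $M$ slabs
along the first coordinate, then cut each slab separately along the second
coordinate, and so on. Different cells have disjoint interiors, as one sees
from the first coordinate in which their indices differ.

For $p=(x,y)\in\cR$, define the \defn{violation}
\[
v_p(\xi):=o_p-\frac{(b_x-\ell_x(\xi))+(u_y(\xi)-a_y)}{r_p}\,.
\]
By \eqref{eq:frame}, we have:
\begin{equation}\label{eq:v}
\frac{\ell_x(\xi)-u_y(\xi)}{r_p}\le v_p(\xi)\le o_p
\qquad\text{and}\qquad |v_p(\xi)|\le K.
\end{equation}
Finally, define the \defn{entropy} and the \defn{penalty} of $\theta$ by
\begin{align*}
H(\theta)&:=\sum_{x\in X}\Eb\log\big(M(u_x-\ell_x)\big)
=\Eb\log\big(M^n\Vol Q(\xi)\big),\\
G(\theta)&:=K^3\sum_{p\in\cR}\Eb\big[(v_p-2/K)_+^2\big],
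\end{align*}
where $\log0=-\infty$. Let $F:=H-G$, and let $F^*$ be the supremum of $F$ over
all subdivisions.

The subdivisions form a convex set, on which $\ell_x(\xi)$, $u_x(\xi)$ and
$v_p(\xi)$ are linear functions. Hence $H$ is concave and $G$ is convex.
By~\eqref{eq:v}, only active relations contribute to~$G$.

\begin{thm}\label{t:var}
We have \ $\log V-7\kappa n\ \le\ F^*\ \le\ \log V+9\kappa n$.
\end{thm}

\subsection{Proof of the lower bound}
Take the box $B$ of Lemma~\ref{l:sparse}, with the frame from
Example~\ref{e:frames}, and let $W:=B\cap\cO(P)$. Cut $B$ along the first
coordinate into $M$ slabs containing equal volumes of~$W$. Cut each slab along
the second coordinate in the same manner, and continue. In the resulting
subdivision $\theta$, every cell satisfies
\[
\Vol Q(\xi)\ \ge\ \Vol\big(Q(\xi)\cap W\big)\ =\ M^{-n}\Vol W\ >\ 0.
\]
Thus $H(\theta)\ge\log\Vol W\ge\log V-7\kappa n$.

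Let $p=(x,y)\in\cR$. Since every cell meets $\cO(P)$, we have $\ell_x\le u_y$.
If $b_x\ge a_y$, then $v_p=(\ell_x-u_y)/r_p\le0$. Otherwise, $v_p\le o_p=0$.
Therefore $G(\theta)=0$, and the lower bound follows. \qed

\subsection{Proof of the upper bound}
Let $\theta$ be a subdivision with $H(\theta)>-\infty$. Denote by $S(\xi)$ the
set of elements $x$ such that $u_x(\xi)-\ell_x(\xi)>r_x/K$, or
$v_p(\xi)>3/K$ for some $p=(x,y)\in\cR$. For a fixed $\xi_{<x}$, the first
condition holds for at most $K^2$ of the $K^3$ values of~$\xi_x$. Every
relation with $v_p>3/K$ has $K^3(v_p-2/K)_+^2>K$. Hence
\begin{equation}\label{eq:bad}
\Eb\,|S(\xi)|\ \le\ \frac{n+G(\theta)}{K}\,.
\end{equation}

Fix $S\subseteq X$, and let $U_S$ be the union of all cells with $S(\xi)=S$.
Let $t$ be a point in such a cell, and let $p=(x,y)\in\cR$ with $x,y\notin S$.
By~\eqref{eq:v}, we have:
\[
t_x-t_y\ \le\ u_x-\ell_y\ \le\ \ell_x-u_y+\frac{r_p}K\ \le\ \frac{4r_p}K\,.
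\]
By~\eqref{eq:z}, the restriction of $(t+\frac8Kz)/(1+\frac8K)$ to $X\sm S$
therefore lies in $\cO(P-S)$. For $x\in S$, the coordinate $t_x$ lies in the
interval $[a_x,b_x]$ of length at most $Kr_x$. This gives
\[
\Vol U_S\ \le\ \Big(1+\frac8K\Big)^n\Vol\cO(P-S)\prod_{x\in S}Kr_x
\ \le\ V\exp(10n/K)\,K^{2|S|},
\]
where the second inequality is Lemma~\ref{l:restore} with $T=\varnothing$ and
$\delta=1/K$.

Since the cells have disjoint interiors, Jensen's inequality now gives
\begin{align*}
H(\theta)-3\log K\cdot\Eb\,|S(\xi)|
\ &=\ \Eb\log\Big(M^n\Vol Q(\xi)\,K^{-3|S(\xi)|}\Big)\\
&\le\ \log\sum_{S\subseteq X}K^{-3|S|}\Vol U_S\\
&\le\ \log V+\frac{10n}K+n\log\Big(1+\frac1K\Big)\ \le\ \log V+6\kappa n.
\end{align*}
By \eqref{eq:bad} and $3\kappa\le1$, we have
$3\log K\cdot\Eb\,|S(\xi)|\le3\kappa n+G(\theta)$. We conclude that
$F(\theta)\le\log V+9\kappa n$. \qed

\section{The algorithm}\label{s:alg}

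A general subdivision has exponentially many parameters. We maximize $F$ by
the conditional gradient method, and show that a bounded number of steps
suffices and that every iterate has a short description.

\subsection{One step}
Given a subdivision $\theta$ with violations $v_p$, let
$g_p:=2K^3(v_p-2/K)_+$. For a subdivision $\theta'$ with violations $v'_p$,
define
\[
\cL_\theta(\theta'):=\sum_{p\in\cR}\Eb\big[g_p\,v'_p\big].
\]
This linear function is the differential of $G$ at~$\theta$. We call $\theta'$
a \defn{response} to $\theta$ if it maximizes $H-\cL_\theta$ over all
subdivisions, up to an additive error~$1/K$.

\begin{lemma}\label{l:step}
Suppose $F(\theta)>-\infty$. Let $\theta'$ be a response to $\theta$, let
$\sigma:=K^{-11}$, and put $\theta^+:=(1-\sigma)\theta+\sigma\theta'$. Then:
\[
F^*-F(\theta^+)\ \le\ (1-\sigma)\big(F^*-F(\theta)\big)+\sigma\,\frac{9n}K\,.
\]
\end{lemma}

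\begin{proof}
The function $\varphi(v):=(v-2/K)_+^2$ satisfies
$\varphi(v+c)\le\varphi(v)+c\,\varphi'(v)+c^2$. Apply this to the relations
which are active in $\theta$ or in $\theta'$. There are at most $2K^5n$ of
them, and $|v'_p-v_p|\le2K$ by~\eqref{eq:v}. The other relations are inactive
in $\theta^+$ as well, and contribute nothing to $G(\theta)$, $G(\theta^+)$
or~$\cL_\theta$. Therefore,
\[
G(\theta^+)\le G(\theta)+\sigma\big(\cL_\theta(\theta')-\cL_\theta(\theta)\big)
+8K^{10}\sigma^2n.
\]
By concavity of $H$, we obtain:
\[
F(\theta^+)\ge(1-\sigma)F(\theta)+\sigma\Big[H(\theta')-\cL_\theta(\theta')
+\cL_\theta(\theta)-G(\theta)\Big]-\sigma\,\frac{8n}K\,.
\]
By convexity of $G$, every subdivision $\theta''$ satisfies
\[
F(\theta'')\le H(\theta'')-\cL_\theta(\theta'')+\cL_\theta(\theta)-G(\theta).
\]
Since $\theta'$ is a response, the expression in square brackets is thus at
least $F^*-1/K$. This implies the result.
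\end{proof}

\begin{rem}
The positions of the two boxes in this lemma can be far apart. This is why the
numbers $o_p$ are part of the frame: they keep all violations bounded, and so
make the step size independent of~$n$.
\end{rem}

\subsection{Local subdivisions}
A subdivision is \defn{$d$-local} if for every $x$ there is a set
$D_x\subseteq[x-1]$ with $|D_x|<d$, such that $\theta_x(\xi_{<x},j)$ depends
only on $j$ and on the coordinates of $\xi$ in~$D_x$. We store it as its
frame, the sets $D_x$, and $n$ tables with at most $2M^d$ entries each. Every
term of $H$ and $G$ is then an average over at most $2d$ coordinates of~$\xi$.

\begin{lemma}\label{l:local}
Every $d$-local subdivision $\theta$ has a $d'$-local response, where
$d':=(2K^5+1)d$. If $\theta$ is rational, then such a response can be computed
in time polynomial in $n$, $M^{d'}$ and the bit length of~$\theta$. Moreover,
its bit length is bounded by a fixed polynomial in $n$ and $M^{d'}$.
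\end{lemma}

\begin{proof}
Write $x\sim y$ if $x$ and $y$ form a relation which is active in~$\theta$.
Define
\[
D'_x:=[x-1]\cap\Big(D_x\cup\bigcup_{y\sim x}\big(D_y\cup\{y\}\big)\Big).
\]
Then $D_x\subseteq D'_x$ and $|D'_x|<d'$.

Let $\theta'$ be any subdivision. Keep its frame, and replace each
$\theta'_x(\xi_{<x},j)$ by its average over the coordinates in
$[x-1]\sm D'_x$. The result is again a subdivision, and its entropy is at
least $H(\theta')$ by Jensen's inequality. The value of $\cL_\theta$ does not
change. Indeed, apart from the frame, $\theta'_x$ enters $\cL_\theta$ only
through the terms $\Eb[g_p\ell'_x]$ and $\Eb[g_pu'_x]$, where $p\ni x$ is
active in~$\theta$. These functions $g_p$ do not depend on the coordinates
over which we averaged.

It therefore suffices to maximize $H-\cL_\theta$ over the subdivisions with
dependency sets~$D'_x$. With auxiliary variables for the positive parts
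in~\eqref{eq:frame}, these form a bounded polytope with $O(n^2+nM^{d'})$
variables and inequalities. The coefficients of $\cL_\theta$ in these
variables are averages over $O(d')$ coordinates, and we compute them by
enumeration.

It remains to control the precision. Let $\theta^0$ be the subdivision of the
central box $B_0$ into equal cells, with all $o_p=0$. Then
$H(\theta^0)=\Lambda$, while all subdivisions satisfy $H\le\Lambda+n\log K$
and $|\cL_\theta|\le2K^{10}n$. Put $\delta:=1/(20K^{11}n)$. Replacing
$\theta'$ by $(1-\delta)\theta'+\delta\theta^0$ lowers $H-\cL_\theta$ by at
most $1/(4K)$. At this cost we can add the constraints
$u'_x-\ell'_x\ge\delta/M$.

Next, all variables are bounded by a polynomial in $n$ and~$K$. We can thus
round the coefficients of $\cL_\theta$ to $O(\log n+d'\log M)$ binary digits,
changing its values by at most $1/(4K)$. The resulting program has the form
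described in Section~\ref{s:not}, and its length is bounded by a fixed
polynomial in $n$ and $M^{d'}$. Solving it with error $1/(4K)$ gives a
response.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{t:add}]
Let $K\ge8$ be the smallest power of $2$ with $22(\log_2K)/K\le\ve$, so that
$22\kappa\le\ve$. Start with the $1$-local subdivision $\theta^0$ above. We
have $F(\theta^0)=\Lambda$. By \eqref{eq:crude} and Theorem~\ref{t:var}, this
gives $F^*-F(\theta^0)\le6n$.

Apply the step of Lemma~\ref{l:step} exactly $K^{12}$ times, with the
responses given by Lemma~\ref{l:local}. The final subdivision $\theta$
satisfies
\[
F^*-F(\theta)\ \le\ 6n\exp(-K)+\frac{9n}K\ \le\ 5\kappa n.
\]
By Theorem~\ref{t:var}, we have
$\log V-12\kappa n\le F(\theta)\le\log V+9\kappa n$. Output a rational number
$A$ such that
\[
F(\theta)-10\kappa n\ \le\ \log\frac{A\,N^n}{n!}\ \le\ F(\theta)-9\kappa n.
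\]
By~\eqref{eq:V}, we have $0\le\log e(P)-\log A\le22\kappa n$, which
proves~\eqref{eq:add}.

Since $D_x\subseteq D'_x$ at every step, all iterates are $d$-local with
$d=(2K^5+1)^{K^{12}}$. Each iterate is a convex combination of $\theta^0$ and
at most $K^{12}$ responses. Hence all bit lengths, and the total running time,
are bounded by a fixed polynomial in $n$ and
\begin{equation}\label{eq:time}
M^d=\exp\exp\big(O(K^{12}\log K)\big).
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:subexp}]
For large $n$, run the algorithm with $K=\lfloor(\log\log n)^{1/13}\rfloor$.
Then \eqref{eq:time} is $n^{o(1)}$, and
$\kappa=O((\log\log n)^{-1/14})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:OP}]
We have:
\[
\frac{e(P)\,t^n}{n!}\ \le\ \Omega(P,t)\ \le\ \frac{e(P)\,(t+h-1)^n}{n!}\,.
\]
The first inequality is \cite[Thm~1.4]{CPP}. For the second, let
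$\rho(x)\le h-1$ be the largest size of a chain strictly below~$x$. Send an
order preserving map $g:X\to[t]$ to the unit cube
$\prod_x[g(x)+\rho(x)-1,\,g(x)+\rho(x)]$. These cubes have disjoint interiors
and consist of order preserving points of $[0,t+h-1]^X$. The two bounds differ
by a factor at most $\exp(\ve n)$, so the result follows from
Theorem~\ref{t:add}.
\end{proof}

\section{Posets with few linear extensions}\label{s:few}

\subsection{Three kinds of elements}
We now reduce $P$ to a subposet with $O_\ve(\log e(P))$ elements. Fix an
integer $R\ge8$, and partition $X=S\sqcup T\sqcup Y$, where
\[
S:=\{x: r_x>R\},\qquad T:=\{x: 1/r_x+1/R>1\}.
\]
Write $s:=|S|$, and note that $s\le\Lambda$. For all $x\notin T$, we have
$\log r_x\ge1-1/r_x\ge1/R$. Thus
\begin{equation}\label{eq:Y}
|Y|\ \le\ n-|T|\ \le\ R\Lambda.
\end{equation}
By \eqref{eq:W1}, an element of $T$ is comparable to all other elements of
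$T\cup Y$. In particular, $T$ is a chain, and
\begin{equation}\label{eq:TY}
e(P-S)=e(P|_Y).
\end{equation}
The next two lemmas show that each $x\in S$ contributes a factor of roughly
$r_x$ to~$e(P)$.

\subsection{Upper bound by injection}

\begin{lemma}\label{l:up}
We have \ $e(P)\ \le\ R^{s}\exp(2\Lambda/R)\ e(P-S)\prod_{x\in S}r_x$.
\end{lemma}

\begin{proof}
View $f\in\Ec(P)$ as a point of $\cO(P)$. Map it to the pair consisting of the
induced linear extension of $P-S$ and the gaps $\gamma_x(f)$, $x\in S$. This
map is an injection, since $f$ can be rebuilt from left to right. Namely,
position $i$ holds $x\in S$ if and only if all predecessors of $x$ are already
placed and $i=\gamma_x(f)+\max(\{0\}\cup\{f(w):w\prec x\})$. If there is no
such $x$, then position $i$ holds the next element of $P-S$.

All gaps of $f$ are positive integers. By Lemma~\ref{l:gap}, we have:
\[
\sum_{x\in S}\frac{\gamma_x(f)-1}{r_x}\ \le\ \sum_{x\in X}\frac{\gamma_x(f)-1}{r_x}
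\ \le\ \sum_{x\in X}\Big(1-\frac1{r_x}\Big)\ \le\ \Lambda.
\]
Since $s\le\Lambda$, the unit cube $\prod_{x\in S}[\gamma_x(f)-1,\gamma_x(f)]$
lies in the simplex $\{y\in\rr_{\ge0}^S:\sum_x y_x/r_x\le2\Lambda\}$. The
number of possible gap vectors is thus at most
\[
\frac{(2\Lambda)^s}{s!}\prod_{x\in S}r_x\ \le\ R^s\exp(2\Lambda/R)\prod_{x\in S}r_x\,.
\qedhere
\]
\end{proof}

\subsection{Lower bound}
Applying Lemma~\ref{l:restore} to the whole order polytope would give an error
proportional to~$n$. We avoid this by fixing the coordinates in~$T$.

\begin{lemma}\label{l:low}
We have \ $e(P)\ \ge\ R^{-4s}\exp\big(-(4\Lambda+1)/R\big)\ e(P-S)\prod_{x\in S}r_x$.
\end{lemma}

\begin{proof}
The centers $z_x$, $x\in T$, divide $[0,N]$ into intervals of lengths
$\lambda_0,\ldots,\lambda_{|T|}$. By~\eqref{eq:z}, the two outer lengths are at
least $1/2$, and the others are at least~$1$. Thus
$\sum_j\min\{\lambda_j,1\}\ge|T|$, and \eqref{eq:Y} gives
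\begin{equation}\label{eq:excess}
\sum_j(\lambda_j-1)_+\ \le\ N-|T|\ \le\ R\Lambda+1.
\end{equation}

Every element of $Y$ is comparable to all of $T$, and so is confined to one of
these intervals. Let $n_j$ be the number of elements confined to the $j$-th
interval. For $f\in\Ec(P)$, let $s_j(f)$ be the number of elements of $S$
preceded in $f$ by exactly $j$ elements of~$T$. Sorting the coordinates splits
both slices into products of simplices, and gives
\[
\Vol\cO_T(P-S)=e(P-S)\prod_j\frac{\lambda_j^{n_j}}{n_j!}\,,\qquad
\Vol\cO_T(P)=\sum_{f\in\Ec(P)}\prod_j\frac{\lambda_j^{n_j+s_j(f)}}{(n_j+s_j(f))!}\,.
\]
For all $\lambda>0$ and $m\in\nn$, we have
$\lambda^m/m!\le R^{2m}\exp\big(2(\lambda-1)_+/R^2\big)$. This is clear for
$\lambda\le2$. For $\lambda>2$, it follows from
$(\lambda/R^2)^m/m!\le\exp(\lambda/R^2)$. Using also
$(n_j+m)!\ge n_j!\,m!$ and~\eqref{eq:excess}, we obtain:
\[
\frac{\Vol\cO_T(P)}{\Vol\cO_T(P-S)}\ \le\ \frac{e(P)}{e(P-S)}\,R^{2s}
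\exp\Big(\frac{2\Lambda+1}R\Big).
\]
On the other hand, Lemma~\ref{l:restore} with $\delta=R^{-2}$, together
with~\eqref{eq:Y}, shows that the left side is at least
$R^{-2s}\exp(-2\Lambda/R)\prod_{x\in S}r_x$. Comparing the two bounds proves
the lemma.
\end{proof}

\subsection{Choosing the threshold}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
If $P$ is a chain, output~$1$. Otherwise, $L:=\log e(P)\ge\log2$. Let
$J:=\lceil150/\ve\rceil$, and consider the thresholds $R_i:=J^{2^i}$ for
$0\le i<J$. Since the numbers $\log R_i$ form a geometric progression with
ratio~$2$, we have:
\[
\sum_{i=0}^{J-1}\big|\{x: r_x>R_i\}\big|\,\log R_i
\ =\ \sum_{x\in X}\ \sum_{i\,:\,R_i<r_x}\log R_i\ \le\ 2\Lambda.
\]
Take $R=R_i$ for which the $i$-th term on the left is the smallest. Then
$R\ge J$ and $s\log R\le2\Lambda/J$. By \eqref{eq:TY} and Lemmas~\ref{l:up}
and~\ref{l:low}, we have:
\[
\Big|\,L-\log e(P|_Y)-\sum_{x\in S}\log r_x\Big|\ \le\ \frac{12\Lambda+1}J\,.
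\]

Apply Theorem~\ref{t:add} to the poset $P|_Y$ with accuracy $1/(JR)$, and let
$A'$ be the output. If $Y=\varnothing$, put $A':=1$. By~\eqref{eq:Y}, we have
$|\log e(P|_Y)-\log A'|\le\Lambda/J$. Therefore, by~\eqref{eq:W3}, the number
$L':=\log A'+\sum_{x\in S}\log r_x$ satisfies
\[
|L-L'|\ \le\ \frac{13\Lambda+1}J\ \le\ \frac{26L+14}J\ \le\ \frac{50L}J
\ \le\ \frac{\ve L}3\,.
\]
Output a rational $A$ with $(1-2\ve/3)L'\le\log A\le(1-\ve/3)L'$. Then
$(1-\ve)L\le\log A\le L$, as desired. Since $JR$ is bounded by a computable
function of $\ve$, the running time is as claimed.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{Origins of the tools}\label{ss:sources}
The proof of Lemma~\ref{l:sparse} adapts the \emph{container method} of
Kleitman and Winston~\cite{KW} from independent sets to boxes. Cutting a body
into parts of equal volume one coordinate at a time is a discrete form of the
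\emph{Knothe map}~\cite{Kno}, and the resulting structure is a variant of the
\emph{$k$-d tree}~\cite{Ben}. Lemma~\ref{l:step} is the usual analysis of the
\emph{Frank--Wolfe method}~\cite{FW}, with the entropy term left
unlinearized. That a few gradient steps on a sparse graph use only local
information is a familiar principle in distributed optimization. The new steps
are the rounding in Lemma~\ref{l:round}, the variational formula in
Theorem~\ref{t:var} with its local solution, and the reduction in
Section~\ref{s:few}.

\subsection{Volumes and exact counting}
For convex bodies given by an oracle, B\'ar\'any and F\"uredi~\cite{BF} showed
that deterministic polynomial time algorithms must lose a factor
$n^{\Omega(n)}$ in the volume. Dadush and Vempala~\cite{DV} achieve a factor
$(1+\ve)^n$ in this model, in exponential time. By~\eqref{eq:V},
Theorem~\ref{t:add} achieves the same factor in polynomial time for order
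polytopes. For recent work on exact counting in exponential time, see
\cite{KT,Oka}.

\subsection{Smaller error}\label{ss:FPTAS}
Suppose $\log e(P)$ could be computed in polynomial time with error
$n^{1-\delta}$, for a fixed $\delta>0$. The linear sum of $k$ copies of $P$
has $e(P)^k$ linear extensions. Taking $k=\lceil(n/\ve)^{1/\delta}\rceil$
would then give $\log e(P)$ with error at most~$\ve$. This standard
amplification shows that a power saving in Corollary~\ref{c:subexp} is
equivalent to a positive answer to the following question.

\begin{op}
Can $e(P)$ be approximated within a factor $1+\ve$ deterministically, in time
polynomial in $n$ and $1/\ve$?
\end{op}

We made no attempt to optimize the dependence on $\ve$, and our algorithm is
not practical. It would already be interesting to make $C(\ve)$ singly
exponential.

\subsection{Order polynomial at small values}
The assumption on $t$ in Corollary~\ref{c:OP} lets us replace lattice points
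by volume, and thus use convexity. At the other extreme, $\Omega(P,2)$ is the
number of antichains in~$P$. For posets of height two, this is the number of
independent sets in a bipartite graph. Our argument does not apply there, and
we do not know if a factor $(1+\ve)^n$ can be achieved for all~$t$.

\end{document}
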